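# Exact vortex lattices and a shear transition in coupled one-dimensional Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-interaction ground state of an array of one-dimensional Bose–Einstein condensates in a synthetic magnetic field. For dimensionless hopping $\tau\le 3/4$, we prove a sharp lower bound on the interaction energy of every lowest-band state, for any number of wires, and identify all states that attain it. The staggered vortex lattice is the global minimiser exactly up to a critical hopping $\tau_c$, with $0.54<\tau_c<0.57$. There it shears continuously into one of two mirror-image oblique lattices. An odd number of wires forces a small uniform shear below $\tau_c$. For $\tau<\tau_c$ and an even number of wires, the staggered lattice is also the exact Gross–Pitaevskii ground state in a range of interaction strengths independent of both dimensions of the system. Open boundaries then disturb only a bounded number of wires appreciably.

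## I. Introduction

A condensate in a strong artificial magnetic field usually arranges its vortices into a lattice. Arrays of tunnel-coupled wires [1,2] and synthetic dimensions [3] allow this to happen in a geometry that is continuous in one direction and discrete in the other. Middleton-Spencer *et al.* [4] recently studied the mean-field ground states of such arrays. They treated two wires analytically. For more wires they found staggered vortex patterns numerically, at one value of the hopping, and left open how the lattice depends on that parameter.

The same energy describes a layered superconductor in a parallel field when screening is neglected. There the staggered lattice was proposed by Bulaevskii and Clem [5]. Alama, Berlinsky and Bronsard [6] proved that it is selected among periodic configurations as the Josephson coupling tends to zero. At finite coupling, Koshelev [7] numerically compared lattice configurations of the phase-only model and found a continuous shear transition. Rotated lattices have also been compared in a Landau-level approximation [8]. Such comparisons assume that the ground state is a lattice.

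In the continuum lowest Landau level, this assumption has now been removed. Di Fratta and Slastikov [9] and Cheng [10] showed that no state has a lower Abrikosov ratio than the triangular lattice. They combine the linear-programming method [11] and the Gaussian certificate of Ref. [12] with a Fourier self-duality of density correlations. Their results do not apply to coupled wires, whose orbitals are not Gaussian and whose optimal lattice changes shape with the hopping.

In this work, we minimise the coupled-wire energy over all states, through and beyond the shear transition. We use the same self-duality principle as Refs. [9,10], but construct a new certificate from Chebyshev polynomials. It remains sharp at the instability and in the sheared phase. We then extend the bound to the full Gross–Pitaevskii energy, uniformly in the system size. All estimates are analytical.

### A. Outline

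Section II introduces the model. Section III solves the lowest-band problem and locates the transition. Section IV treats finite interactions with periodic and open boundaries.

## II. Mathematical Setup

### A. Single-particle model

We take the model of Refs. [2,4], with hopping $J$, flux $\phi$ and $\hbar=m=1$. Measuring $x$ in units of $1/\phi$ and energy in units of $\phi^2/2$ gives

$$
(h\psi)_\lambda=-\psi_\lambda''-\tau\left(e^{ix}\psi_{\lambda+1}+e^{-ix}\psi_{\lambda-1}\right),\qquad \tau=2J/\phi^2 . \tag{1}
$$

Our $\tau$ is the parameter $\tilde J$ of Ref. [4]. There are $N$ wires, each periodic with length $2\pi z$, where $z\in\mathbb N$ counts magnetic lengths. The index $\lambda$ is periodic unless stated otherwise. Angle brackets denote averages over $x$ and the discrete index. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $\ell^2(\mathbb Z)$.

Expand

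$$
\psi_\lambda(x)=\sum_{n\in\mathbb Z}\sum_k\Psi_{\lambda+n,n}(k)\,e^{i(n+k)x},\qquad k\in z^{-1}\mathbb Z\cap[-\tfrac12,\tfrac12).
$$

On each sequence $\Psi_m(k)=(\Psi_{m,n}(k))_n$, the Hamiltonian acts as

$$
(h_k\Psi)_n=(n+k)^2\Psi_n-\tau(\Psi_{n-1}+\Psi_{n+1}).
$$

The ground state $a$ of $h_0$, with energy $\epsilon_0$, is positive and even. We set $a_0=1$. The $a_n$ are the Fourier coefficients of the positive Mathieu function $f(y)=\sum_n a_ne^{iny}$.

If $\Psi$ lists the Fourier coefficients of $fv$, then $(\Psi,(h_k-\epsilon_0)\Psi)$ is the mean of $f^2|(\partial_y+ik)v|^2$. Bounding $f$ above and below gives

$$
h_k-\epsilon_0\ge\kappa\,(k^2+P_\perp),\qquad |k|\le\tfrac12, \tag{2}
$$

where $P_\perp$ projects orthogonally to $a$. Throughout, $\kappa$ and $C$ are positive constants that depend only on $\tau$ and may change between lines. By Eq. (2), the ground states of $h$ are exactly

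$$
(U_ac)_\lambda(x)=\sum_n a_n\,c_{\lambda+n}\,e^{inx},\qquad c_{m+N}=c_m. \tag{3}
$$

### B. Mean-field model

Write the chemical potential as $\epsilon_0+\sigma$, so that $\sigma>0$ measures the interaction energy per particle. After rescaling $\psi$, the Gross–Pitaevskii energy is

$$
\mathcal F[\psi]=\sigma^{-1}\langle\psi^*(h-\epsilon_0)\psi\rangle-\langle|\psi|^2\rangle+\tfrac12\langle|\psi|^4\rangle. \tag{4}
$$

As $\sigma\to0$, one must minimise $Q(c)=\langle|U_ac|^4\rangle$ at fixed $\rho=\langle|c|^2\rangle$. This is the periodic variational problem of Ref. [4]. Inserting Eq. (3) gives $Q=\sum_{p,q\in\mathbb Z}V_{pq}G_{pq}$, with

$$
V_{pq}=\sum_n a_na_{n+p}a_{n+q}a_{n+p+q},\qquad G_{pq}=\mathrm{Re}\,\langle c_mc^*_{m+p}c^*_{m+q}c_{m+p+q}\rangle. \tag{5}
$$

Both arrays are symmetric, and even in each index.

We call $c_m=\exp i(\alpha m^2/2+\theta m+\theta_0)$ a *lattice state of angle* $\alpha$. An $N$-periodic one exists exactly when $N\alpha\in2\pi\mathbb Z$. It has $G_{pq}=\cos pq\alpha$, so $Q=E(\cos\alpha)$, where

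$$
E(t)=\sum_{p,q\in\mathbb Z}V_{pq}\,T_{|pq|}(t)
$$

and $T_q$ is the Chebyshev polynomial.

The wavefunction of a lattice state is $c_\lambda\Theta(x+\alpha\lambda+\theta)$, with $\Theta(y)=\sum_na_ne^{i\alpha n^2/2+iny}$. For $3\pi/4\le\alpha\le\pi$, Eq. (7) below gives $\mathrm{Re}\,\Theta>0$. The gauge-invariant phase difference $x+\arg\psi_{\lambda+1}-\arg\psi_\lambda$ therefore winds once per magnetic length. Every gap between wires thus holds one net vortex per magnetic length, always of the same sign, and successive rows are displaced by $\alpha$. The staggered lattice is $\alpha=\pi$.

## III. Ground states in the lowest band

**Result 1.** *Let $0<\tau\le3/4$.*

*(i) The function $E(\cos\alpha)$ has a unique minimiser $\alpha_*\in[0,\pi]$. There is a number $\tau_c\in(0.54,0.57)$ such that $\alpha_*=\pi$ for $\tau\le\tau_c$, and $3\pi/4<\alpha_*<\pi$ for $\tau>\tau_c$. Just above $\tau_c$, $\pi-\alpha_*\sim\mathrm{const}\cdot(\tau-\tau_c)^{1/2}$.*

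*(ii) For every $N$ and every $c$, $Q(c)\ge E(\cos\alpha_*)\rho^2$. Equality holds exactly for multiples of lattice states of angle $\pm\alpha_*$. For every $N$, the minimum of $Q/\rho^2$ is within $O(N^{-2})$ of this bound.*

*(iii) If $\tau\le\tau_c$ and $N\ge5$ is odd, the minimisers are exactly the multiples of lattice states of angle $\pi\pm\pi/N$.*

### A. The interaction matrix

Let $r_n=a_n/a_{n-1}$ for $n\ge1$. The eigenvalue equation gives $\epsilon_0=-2\tau r_1$ and

$$
1/r_n=n^2/\tau+2r_1-r_{n+1}. \tag{6}
$$

Summing the eigenvalue equation gives $\tau(a_{n-1}-a_n)=\sum_{j\ge n}(j^2-\epsilon_0-2\tau)a_j$, so $r_n<1$ for $n\ge2$. Subtracting successive cases of Eq. (6) then shows that $r_n$ decreases with $n$. Hence

$$
r_n\le\frac{\tau}{n^2},\qquad \frac{r_{n+1}}{r_n}\le\frac{n^2+2\tau r_1}{(n+1)^2+2\tau r_1}.
$$

Let $s>0$ solve $1/s-2s=1/\tau$. Then $r_1\ge s$ and $s\le0.4485$, so $1/r_2\ge4/s-6s-1/12>6.14$. In turn, $1/r_1-2r_1\ge4/3-0.163$. Also $4/r_1-1/r_2=6r_1-4r_2+r_3>0$. Together these give

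$$
\begin{gathered}
r_1\le0.473,\quad r_2\le0.163,\quad r_3\le0.08,\quad r_4\le0.047,\\
r_n\le0.03\ \ (n\ge5),\qquad \tfrac14\le r_2/r_1\le0.364 .
\end{gathered}\tag{7}
$$

We measure the matrix elements in units of $\Lambda=r_1^3r_2\le0.0771\,r_1^2$.

Take $q\ge p$. The summand of $V_{pq}$ is symmetric under $n\to-p-q-n$. Beyond $n=-p$, each step multiplies it by at most $r_1^2$. Indeed, $a_{n+p}a_{n+q}$ falls by at least this factor, and $a_na_{n+p+q}$ does not grow because $a$ is log-concave. Summing the central terms and bounding the rest geometrically gives Table I.

**Table I.** Matrix elements divided by $\Lambda$. The bounds include all omitted terms.

| $pq$ | leading terms | upper bound |
|---|---|---|
| 03 | $2r_1r_2+2r_2r_3^2/r_1$ | $0.16$ |
| 04 | $r_1r_2^3+2r_1r_2r_3^2$ | $0.0031$ |
| 12 | $2+2r_2r_3$ | $2.03$ |
| 13 | $r_1r_2+2r_2r_3+2r_2r_3^2r_4$ | $0.1034$ |
| 14 | $2r_1r_2^2r_3+2r_2r_3^2r_4$ | $0.0022$ |
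| 22 | $r_2/r_1+2r_1r_3+2r_2^2r_3r_4$ | $r_2/r_1+0.076$ |
| 23 | $2r_2r_3+2r_1r_2r_3r_4$ | $0.0267$ |
| 24 | $r_1r_2r_3^2+2r_2^2r_3r_4$ | $7\times10^{-4}$ |
| 33 | $r_2r_3^2/r_1+2r_1r_2r_3r_4$ | $0.003$ |
| 34 | $2r_2r_3^2r_4+2r_1r_2^2r_3r_4r_5$ | $1.02\times10^{-4}$ |
| 44 | $r_2r_3^2r_4^2/r_1+2r_1r_2r_3^2r_4r_5$ | $7\times10^{-6}$ |

In the same way,

$$
\begin{gathered}
V_{00}\ge1+2r_1^4,\qquad 2r_1^2\le V_{01}\le2.012\,r_1^2,\\
r_1^4+2a_2^2\le V_{02}\le1.27\,r_1^4,\qquad 2\Lambda\le V_{11}-r_1^2\le2.01\Lambda .
\end{gathered}
$$

For $q\ge5$ we use log-concavity in the form

$$
V_{pq}\le a_{\lfloor(p+q)/2\rfloor}\,a_{\lceil(p+q)/2\rceil}\,S_{q-p},\qquad S_d=\sum_na_na_{n+d}. \tag{8}
$$

The sequence $S_d$ decreases with $d\ge0$, and $S_0\le1.5$, $S_2\le0.4$. For $p+q=5,6,7,8$, the prefactor in Eq. (8) is at most $0.0292$, $2.33\times10^{-3}$, $1.1\times10^{-4}$ and $5.15\times10^{-6}$ times $\Lambda$. Each further step multiplies it by at most $0.03$.

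On $[-1,1]$ we have $|T_q'|\le q^2$ and $|T_q''|\le M_q=q^2(q^2-1)/3$, with $M_3=24$, $M_4=80$ and $M_5=200$. The sums needed below satisfy

$$
\begin{gathered}
X_1=\sum_{q\ge3}M_qV_{1q}\le2.9\Lambda,\qquad X_2=\sum_{q\ge3}M_qV_{2q}\le0.71\Lambda,\\
X_3=\sum_{p,q\ge3}M_pM_qV_{pq}\le2.2\Lambda,\qquad \sum_{q\ge3}V_{0q}\le0.18\Lambda .
\end{gathered}\tag{9}
$$

The terms estimated with Eq. (8) contribute at most $0.21\Lambda$, $0.01\Lambda$, $0.03\Lambda$ and $0.013\Lambda$, respectively.

### B. A sharp lower bound

*Spectral representation.* For $p\ge0$, expand

$$
c_m^*c_{m+p}=\sum_{\vartheta\in(2\pi/N)\mathbb Z_N}\hat b_p(\vartheta)\,e^{im\vartheta}.
$$

Let $\nu_p$ be the positive measure on $[-1,1]$ that places mass $|\hat b_p(\vartheta)|^2$ at $t=\cos\vartheta$. Then $G_{pq}=\int T_q\,d\nu_p$. Since $G_{pq}=G_{qp}$, we may replace $V$ by any matrix $W$ with the same symmetric part. We choose $W$ so that each row is minimised separately by the same lattice.

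*The certificate.* Fix $\alpha\in[3\pi/4,\pi]$ and put $t_p=\cos p\alpha$. For $p\ge3$, define

$$
\gamma_p=2\max(0,-V_{2p})+\tfrac14\sum_{q\ge3}M_q|V_{pq}|.
$$

Here all $V_{pq}$ are positive. The maximum and the moduli are needed only in Section IV. Set

$$
\begin{aligned}
f_p&=(2V_{2p}+\gamma_p)T_2+\sum_{q\ge3}V_{pq}T_q\qquad(p\ge3),\\
f_2&=V_{22}T_2-\sum_{q\ge3}\gamma_qT_q,\\
w_p&=f_p-s_pT_1,\qquad s_p=f_p'(t_p)\qquad(p\ge2),\\
w_1&=V_{11}T_1+\sum_{q\ge2}(2V_{1q}+s_q)T_q,\\
w_0&=V_{00}+4\sum_{p\ge1}\omega_pT_p,\qquad \omega_p=V_{0p}+w_p(t_p).
\end{aligned}
$$

Writing $w_p=\sum_{q\ge1}W_{pq}T_q$ for $p\ge1$, we have $W_{pq}+W_{qp}=2V_{pq}$. The total mass of $\nu_p$ is $G_{p0}=\int T_p\,d\nu_0$. We therefore obtain the identity

$$
Q=\int w_0\,d\nu_0+4\sum_{p\ge1}\int\left[w_p(t)-w_p(t_p)\right]d\nu_p . \tag{10}
$$

The same algebra with $G_{pq}=T_{pq}(t)$ gives

$$
E(t)=w_0(1)+4\sum_{p\ge1}\left[w_p(T_p(t))-w_p(t_p)\right]. \tag{11}
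$$

Since $w_p'(t_p)=0$ for $p\ge2$, it follows that $E(t_1)=w_0(1)$ and $E'(t_1)=4w_1'(t_1)$.

*Rows $p\ge2$.* For $p\ge3$, the choice of $\gamma_p$ gives $f_p''\ge0$. Also $f_2''\ge4V_{22}-X_3/4\ge0.45\Lambda$. Thus $w_p$ has its minimum at $t_p$ for every $p\ge2$. This minimum is nonpositive, because $w_p$ has no $T_0$ component.

*Row 1.* For $q\ge3$ we have $q^2\le3M_q/8$ and $q\le M_q/8$. Hence, for $p\ge3$,

$$
|s_p|\le8V_{2p}+\tfrac{11}8\sum_{q\ge3}M_qV_{pq},
$$

and so

$$
\sum_{q\ge3}M_q|W_{1q}|\le2X_1+8X_2+\tfrac{11}8X_3\le14.51\Lambda. \tag{12}
$$

Because $t_2\ge0$ and $f_2$ is convex, $s_2\ge f_2'(0)\ge-\sum_q q\gamma_q\ge-X_3/32$. Using $V_{12}\ge2\Lambda$, we find

$$
w_1''\ge8V_{12}-X_3/8-14.51\Lambda>\Lambda. \tag{13}
$$

*Row 0.* Assume now that $E'(t_1)\ge0$. By Eq. (13), $w_1(t_1)\le w_1(-1/\sqrt2)$. At the latter point $T_2$ vanishes, so Eq. (12) gives

$$
\omega_1\le V_{01}-V_{11}/\sqrt2+0.61\Lambda\le1.305\,r_1^2-0.8\Lambda .
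$$

We also have $|W_{12}|\le2V_{12}+4V_{22}+3X_3/32\le6.03\Lambda$. Therefore $|w_1|\le r_1^2+9\Lambda<V_{01}$, and $\omega_1>0$.

For $p\ge2$ we use $w_p(t_p)=f_p(t_p)-t_pf_p'(t_p)$, together with $|T_q-tT_q'|\le1+q^2$ and $T_2-tT_2'\ge-3$. This gives

$$
1.27\,r_1^4\ge\omega_2\ge V_{02}-3V_{22}-\tfrac{10}{96}X_3\ge r_1^4-a_2^2-0.46\Lambda\ge0.7\,r_1^4,
$$

$$
\sum_{p\ge3}|\omega_p|\le0.18\Lambda+\tfrac{10}{24}X_2+\left(\tfrac5{96}+\tfrac{10}{576}\right)X_3\le0.63\Lambda .
$$

On $[-1,1]$, the quadratic $\omega_1T_1+\omega_2T_2$ is at least $-\max(\omega_1-\omega_2,\,3\omega_2)$. Consequently,

$$
w_0\ge\min\left\{1-5.22r_1^2+4.8r_1^4,\ \ 1-15.3r_1^4-2.52\Lambda\right\}>0.07 .
$$

The measure $\nu_0$ has mass $\rho^2$ at $t=1$, and its remaining mass is the variance of $|c_m|^2$. Equation (10) therefore yields

$$
Q\ge E(t_1)\rho^2+0.07\,\langle(|c|^2-\rho)^2\rangle+\int\left[E'(t_1)(t-t_1)+2\Lambda(t-t_1)^2\right]d\nu_1 \tag{14}
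$$

whenever $t_1\in[-1,-1/\sqrt2]$ and $E'(t_1)\ge0$. Likewise, Eq. (11) gives

$$
E(t)\ge E(t_1)+E'(t_1)(t-t_1)+2\Lambda(t-t_1)^2,\qquad -1\le t\le1. \tag{15}
$$

### C. The minimising states

We have $\sin\alpha\,E'(\cos\alpha)=4\sum_{p,q\ge1}pq\,V_{pq}\sin pq\alpha$. At $\alpha=3\pi/4$, this sum is at least

$$
V_{11}/\sqrt2-4V_{12}-X_1/4-X_2/2-X_3/64\ge0.707\,r_1^2-7.83\Lambda>0 .
$$

A minimiser $t_*$ of $E$ on $[-1,-1/\sqrt2]$ is therefore not the right endpoint. Either $t_*=-1$ and $E'(-1)\ge0$, or $E'(t_*)=0$. In both cases, Eq. (15) makes $t_*=\cos\alpha_*$ the unique global minimiser, and Eq. (14) gives the inequality in (ii). Moreover, $\alpha_*=\pi$ exactly when $E'(-1)\ge0$.

Equality in (ii) forces $|c_m|$ to be constant and $\nu_1$ to be supported at $t_*$. Then $b_m=c_m^*c_{m+1}$ has the form $B_+e^{i\alpha_*m}+B_-e^{-i\alpha_*m}$. If $\alpha_*=\pi$, the two terms coincide. Otherwise $e^{2i\alpha_*}$ is not real, and constancy of $|b_m|$ forces $B_+B_-=0$. Either way, $c$ is a multiple of a lattice state of angle $\pm\alpha_*$.

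For any $N$, some allowed angle lies within $\pi/N$ of $\alpha_*$. Since $\alpha_*$ is a critical point of $E(\cos\alpha)$, this angle costs only $O(N^{-2})$. This proves (ii).

Suppose next that $E'(-1)\ge0$. By Eq. (15), a zero of $E'$ in $(-1,-1/\sqrt2]$ would be a second global minimiser, so $E'>0$ on that interval. For odd $N\ge5$, choose $t_1=-\cos(\pi/N)$. The measure $\nu_1$ is supported in $t\ge t_1$, so the integral in Eq. (14) is nonnegative. The same equality argument gives (iii), once we show that $E'(-1)\ge0$ is equivalent to $\tau\le\tau_c$.

### D. The shear transition

The transition is the zero of the shear stiffness

$$
K=\tfrac14E'(-1)=\sum_{p,q\ge1}(-1)^{pq+1}p^2q^2V_{pq}. \tag{16}
$$

We show that $K/r_1^2$ decreases strictly with $\tau$.

Let $D=\tau\,d/d\tau$ and $\xi_n=D\ln r_n$. Differentiation of Eq. (6) is justified by the implicit function theorem in $\ell^\infty$, since $3r_1^2<1$. It gives

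$$
1-\xi_n=r_n\left[2r_1(1+\xi_1)-r_{n+1}(1+\xi_{n+1})\right].
$$

This fixed-point equation is a contraction on $\ell^\infty$ that preserves $[0,1]^{\mathbb N}$. Hence $1-4r_1r_n\le\xi_n\le1$. In particular, $\xi_1\ge0.1$ and $\xi_2\ge0.69$.

For $q\ge p\ge1$, the ratio $V_{pq}/r_1^2$ is a sum of monomials in the $r_n$, so it increases with $\tau$. The terms with $-q\le n\le-p$ have degree $2q-2$. Each step outwards adds at most four to the degree and multiplies the term by at most $r_1^2$. Since $8\sum_{j\ge1}jr_1^{2j}<3$,

$$
0\le D(V_{pq}/r_1^2)\le(2q+1)\,V_{pq}/r_1^2 .
$$

From the negative terms of Eq. (16), keep only the leading monomials of $V_{12}$ and $V_{22}$. Combine the first of these with the term $2\Lambda$ of $V_{11}$. Table I and Eq. (8) give

$$
\frac{D(K/r_1^2)}{r_1r_2}\le-14(\xi_1+\xi_2)-8\xi_2+7(18\times0.1034+81\times0.003)+0.55<-1 .
$$

The constant $0.55$ covers the remainder of $V_{11}$ and all entries with $q\ge5$.

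The same estimates give $|K/r_1^2-P|\le0.3\,r_1r_2$, where

$$
P=1-14r_1r_2-16r_2^2+18r_1^2r_2^2-32r_1^2r_2r_3-124r_1r_2^2r_3+81r_2^2r_3^2 .
$$

Solving Eq. (6) gives the following values.

| $\tau$ | $r_1$ | $r_2$ | $r_3$ | $P$ |
|---|---|---|---|---|
| 0.54 | 0.3965 | 0.1228 | 0.0574 | $+0.046$ |
| 0.57 | 0.4092 | 0.1286 | 0.0603 | $-0.039$ |

The error term is below $0.016$ in both rows. Thus $K$ has exactly one zero $\tau_c$ in $(0,3/4]$. This zero is simple and lies in $(0.54,0.57)$.

By uniqueness, $t_*$ is continuous in $\tau$. At $\tau_c$, Eq. (15) gives $E''(-1)\ge4\Lambda$. Expanding $E'(t_*)=0$ then gives $1+t_*\sim\mathrm{const}\cdot(\tau-\tau_c)$, which completes the proof of Result 1.

## IV. Finite interactions

Result 1 does not by itself control a large system at fixed $\sigma$, because the gap above the states (3) closes as $z\to\infty$. We therefore allow the amplitudes $c_m$ in Eq. (3) to depend on $x$. With $b_m=c_m^*c_{m+1}$, we measure disorder by

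$$
\mathcal D=\langle d_m^2\rangle,\qquad d_m^2=(|c_m|^2-1)^2+
\begin{cases}|b_m+b_{m+1}|^2,&\tau<\tau_c,\\ |b_{m+1}-2t_*b_m+b_{m-1}|^2,&\tau\ge\tau_c.\end{cases}
$$

At each $x$, the $d_m$ all vanish exactly for lattice states of angle $\pm\alpha_*$. We regard an open array as a periodic one with one additional, empty wire.

**Result 2.** *For each $0<\tau\le3/4$ there are $\sigma_0,C>0$ with the following property. For $0<\sigma<\sigma_0$ there is a real even profile $A$, independent of $N$ and $z$, such that:*

*(i) If $\tau<\tau_c$, the boundaries are periodic and $N$ is even, then for every $z$ the minimisers of $\mathcal F$ are exactly the states $U_Ac$ with $c$ a staggered lattice state.*

*(ii) For all $N$ and $z$, every minimiser can be written as $\psi=U_Ac+\eta$, with*

$$
\mathcal D+\sigma^{-1}\langle|\partial_xc|^2+|\eta|^2\rangle\le C\delta .
$$

*For $\tau<\tau_c$, $\delta=1/(\sigma N)$ with either boundary condition. For $\tau\ge\tau_c$, $\delta=\sigma^{1/2}+N^{-2}$ with periodic boundaries, and $\delta=\sigma^{1/2}+1/(\sigma N)$ with open ones.*

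### A. The orbital profile

For a real even sequence $A$, define $Q_A$ and $E_A$ by replacing $a$ with $A$. Let $A^\circ$ be the positive multiple of $a$ for which $E_{A^\circ}(t_*)=\|A^\circ\|^2$.

For $\tau\ge\tau_c$, set $A=\mathcal N=A^\circ$.

For $\tau<\tau_c$, let $A$ minimise

$$
\sigma^{-1}(A,(h_0-\epsilon_0)A)-\|A\|^2+\tfrac12E_A(-1)
$$

over real even sequences, and set $\mathcal N_n=\sum_{p,q}(-1)^{pq}A_{n+p}A_{n+q}A_{n+p+q}$. A minimiser exists because $E_A(-1)\ge\|A\|^4$ and $h_0$ has compact resolvent.

In both cases,

$$
(h_0-\epsilon_0-\sigma)A=-\sigma\mathcal N,\qquad e:=(A,\mathcal N)=E_A(t_*). \tag{17}
$$

A lattice state of angle $\alpha_*$ therefore has $\mathcal F[U_Ac]=-e/2$.

For $\tau<\tau_c$, comparison with $A^\circ$ gives $(A,(h_0-\epsilon_0)A)\le\sigma/2$ and $\|A\|^2\le2$. After a choice of sign, $A\to A^\circ$ in the form norm of $h_0$ as $\sigma\to0$. For the norms $\|A\|_j=\sum_n(1+|n|)^j|A_n|$, Eq. (17) implies $\|A\|_{j+2}\le C_j(\|A\|_j+\|A\|_j^3)$. Hence the convergence holds in all these norms.

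The matrix $V$ built from $A$ then converges in the norm $\sum(1+|p|)^4(1+|q|)^4|V_{pq}|$. The certificate at $\alpha=\pi$ requires only that $f_2''$, $w_1''$, $w_0$ and $w_1'(-1)$ be strictly positive. These conditions are stable in this norm, so the certificate also applies to $A$ for small $\sigma$.

Finally, note that

$$
\int(1+t)\,d\nu_1=\tfrac12\langle|b_m+b_{m+1}|^2\rangle,\qquad \int(t-t_*)^2d\nu_1=\tfrac14\langle|b_{m+1}-2t_*b_m+b_{m-1}|^2\rangle .
$$

For every $\tau\le3/4$ and every constant amplitude $c$, we conclude that

$$
-e\rho+\tfrac12Q_A(c)\ge-e/2+\kappa\mathcal D. \tag{18}
$$

### B. A bound uniform in the system size

*Peak density.* A minimiser obeys $(h-\epsilon_0)\psi=\sigma(1-|\psi|^2)\psi$. Extend it to $\mathbb R\times\mathbb Z$ periodically, or by zero across open boundaries. Test the equation against $\zeta^2\psi$, where $\zeta=\exp[-\sigma^{1/2}(|x-x_0|+|\lambda-\lambda_0|)]$. The standard localisation identity and $h\ge\epsilon_0$ give

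$$
0\le\sum_\lambda\int\left[\sigma\zeta^2(1-|\psi|^2)|\psi|^2+|\partial_x\zeta|^2|\psi|^2+\tau(\zeta_{\lambda+1}-\zeta_\lambda)^2|\psi_\lambda\psi_{\lambda+1}|\right]dx .
$$

Thus $\sum\int\zeta^2|\psi|^4\le C\sum\int\zeta^2|\psi|^2$. By the Cauchy–Schwarz inequality, the left side is at most $C\sum\int\zeta^2\le C/\sigma$.

On every unit interval of every wire, the $L^4$ norm of $\psi$ is therefore at most $C\sigma^{-1/4}$. The equation gives the same bound for the $L^1$ norm of $\psi''$. Hence $\|\psi\|_\infty\le C\sigma^{-1/4}$.

*Decomposition.* Choose a smooth even function $0\le\chi\le1$, equal to one for $|k|\le1/8$ and supported in $|k|<1/4$. Define

$$
\hat c_m(k)=\chi(k)\,\frac{(A,\Psi_m(k))}{\|A\|^2},\qquad c_m(x)=\sum_k\hat c_m(k)e^{ikx},
$$

and put $u=U_Ac$ and $\eta=\psi-u$. The multiplier $\chi$ acts by convolution with a fixed integrable kernel, so $\|c\|_\infty\le C\sigma^{-1/4}$.

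*Quadratic terms.* Fix $m$ and $k$, and write $\Psi=\hat cA+\hat\eta$. Equation (17) gives

$$
(\Psi,(h_k-\epsilon_0-\sigma)\Psi)=-\sigma e|\hat c|^2-2\sigma\,\mathrm{Re}(\hat\eta,\hat c\mathcal N)+\Phi,
$$

$$
\Phi=k^2\|A\|^2|\hat c|^2+2\,\mathrm{Re}\big(\hat\eta,\hat c\,(k^2+2kn)A\big)+(\hat\eta,(h_k-\epsilon_0-\sigma)\hat\eta).
$$

Let $\Psi^\circ=\hat cA^\circ+\hat\eta$. As $\sigma\to0$, the form $\Phi$ differs from $(\Psi^\circ,(h_k-\epsilon_0)\Psi^\circ)$ by $o(1)(k^2|\hat c|^2+\|\hat\eta\|^2)$, uniformly in $k$. By Eq. (2), the latter form is at least $\kappa(k^2\|\Psi^\circ\|^2+\|P_\perp\hat\eta\|^2)$.

For $|k|\le1/8$, we have $\hat\eta\perp A$, so $\|P_\perp\hat\eta\|\ge\|\hat\eta\|/2$. For $|k|>1/8$, we have $|\hat c|+\|\hat\eta\|\le C\|\Psi^\circ\|$. In both cases, for small $\sigma$,

$$
\Phi\ge\kappa\left(k^2|\hat c|^2+\|\hat\eta\|^2\right).
$$

*Quartic term.* Convexity gives $|\psi|^4\ge|u|^4+4\,\mathrm{Re}(\eta^*|u|^2u)$. A product of four amplitudes $c_m(x)$ contains only frequencies in $(-1,1)$. Consequently, $\langle|u|^4\rangle$ is exactly the average over $x$ of $Q_A(c(x))$. Applying Eq. (18) at each $x$, we obtain

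$$
\mathcal F\ge-\frac e2+\kappa\mathcal D+\frac\kappa\sigma\langle|\partial_xc|^2+|\eta|^2\rangle+2\,\mathrm{Re}\langle\eta^*R\rangle,\qquad R=|u|^2u-U_{\mathcal N}c. \tag{19}
$$

*The residual.* For $\tau<\tau_c$, and with $m=\lambda+n$,

$$
R_\lambda=\sum_{n,p,q}e^{inx}A_{n+p}A_{n+q}A_{n+p+q}\left[c_{m+p}c_{m+q}c^*_{m+p+q}-(-1)^{pq}c_m\right].
$$

Let $d$ be the largest $d_j$ with $|j-m|\le|p|+|q|$. There are two cases.

- If $d\ge1/2$, the bracket is at most $\|c\|_\infty(2+d)\le5\|c\|_\infty d$ in modulus.
- If $d<1/2$, all moduli in this window are $1+O(d)$, and all second differences of the phase are $\pi+O(d)$ modulo $2\pi$. The phase of $c_{m+p}c_{m+q}c^*_{m+p+q}c_m^*$ is, up to sign, a sum of $|pq|$ such differences. The bracket is then at most $C(1+|pq|)d$ in modulus.

Since $\langle d^2\rangle\le(2|p|+2|q|+1)\mathcal D$, Minkowski's inequality and the decay of $A$ give

$$
\langle|R|^2\rangle\le C(1+\|c\|_\infty^2)\,\mathcal D\le C\sigma^{-1/2}\mathcal D .
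$$

For $\tau\ge\tau_c$ we use the cruder estimate $\langle|R|^2\rangle\le C\langle|c|^6+|c|^2\rangle\le C\sigma^{-1/2}(1+\mathcal D)$.

Now insert $2|\langle\eta^*R\rangle|\le(\kappa/2\sigma)\langle|\eta|^2\rangle+C\sigma\langle|R|^2\rangle$ into Eq. (19). For $\sigma$ below a threshold that depends only on $\tau$, every minimiser satisfies

$$
\mathcal F+\frac e2\ \ge\ \kappa\mathcal D+\frac\kappa\sigma\langle|\partial_xc|^2+|\eta|^2\rangle-
\begin{cases}0,&\tau<\tau_c,\\ C\sigma^{1/2},&\tau\ge\tau_c.\end{cases} \tag{20}
$$

### C. Periodic discrete boundaries

For $\tau<\tau_c$ and even $N$, the staggered state is admissible and has $\mathcal F=-e/2$. By Eq. (20), every minimiser has $\eta=0$, $\partial_xc=0$ and $\mathcal D=0$. This proves Result 2(i). These states are then also the only minimisers at their own particle number.

For $\tau<\tau_c$ and odd $N$, restrict the staggered state to $N$ wires and close the ring. Only one link is mismatched, so $\mathcal F\le-e/2+C/(\sigma N)$.

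For $\tau\ge\tau_c$, the allowed angle nearest to $\alpha_*$ gives $\mathcal F\le-e/2+C/N^2$. Equation (20) now yields the periodic cases of Result 2(ii).

A staggered lattice has $\mathcal D=4(1+t_*)^2>0$ when $\tau>\tau_c$. It is therefore excluded for small $\sigma$ and large $N$, so the threshold in Result 2(i) is sharp.

### D. Open discrete boundaries

Restrict the infinite lattice of angle $\alpha_*$ to $N$ wires. Its wires all carry the same energy, as do its links. Removing one link changes the summed energy per unit length by at most $C/\sigma$. After adding the empty wire, we have $\mathcal F\le-e/2+C/(\sigma N)$, and Eq. (20) completes the proof of Result 2(ii).

For $\tau<\tau_c$, the sum over $m$ of the $x$-averaged defect $d_m^2$ is thus at most $C/\sigma$, whatever the width and length of the array. The number of wires on which it exceeds a given $\varepsilon>0$ is at most $C/(\sigma\varepsilon)$. In this regime, we have proved the approach to bulk staggered order with increasing $N$ that Ref. [4] observed numerically.

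## V. Conclusions

We have found the optimal vortex arrangement of weakly interacting coupled wires for $\tau\le3/4$, without assuming a lattice. In the lowest band, the staggered lattice is the global minimiser until its shear stiffness vanishes, and no other state pre-empts this instability. Beyond it, the minimisers are oblique lattices whose angle is fixed by the one-variable function $E$. Below the transition, staggered order is exact at finite interaction strength for even $N$, and survives in the bulk for odd $N$ and open boundaries.

The critical value is close to the one found numerically in the opposite, phase-only limit. The reduced field $1.33$ of Ref. [7] corresponds to $\tau=1.33^{-2}\approx0.565$. This suggests, but does not prove, that the transition depends only weakly on the interaction strength.

Our results have three limitations. The threshold $\sigma_0$ is independent of system size, but we have not evaluated it. For $\tau\ge\tau_c$ and finite $\sigma$, we prove local lattice order with a small defect density, which still permits rare walls between the two shear directions. Finally, the many-wire simulations of Ref. [4] used $\tau\approx3.2$ and interactions of order one, outside our range. It would be interesting to extend the certificate to that regime, where several lattice families may compete.
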